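\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\def\bF{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\GL{\mathrm{GL}}
\def\PG{\mathrm{PG}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}

\title{An elementary classification of complete symmetric\\ rank-distance codes of order three and distance two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code is complete if it cannot be enlarged, as a linear code, without lowering its minimum distance. Alnajjarine and Lavrauw proved that the complete $\Fq$-linear codes of symmetric $3\times3$ matrices with minimum distance $2$ form three equivalence classes for $q$ odd and six for $q\geq4$ even. We give a short proof whose only geometric input is the list of the four types of conics in $\PG(2,q)$. The codes of dimension $4$ are governed by a quadratic polynomial over $\bF_{q^2}$, in every characteristic, and those of dimension $3$ by a cubic polynomial over $\Fq$. The proof also covers $q=2$.
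\end{abstract}

\noindent\textbf{Keywords:} Complete Codes, Symmetric Rank-Distance Codes, Pencils of Conics, Nets of Conics

\section{Introduction}

Let $\cS$ be the $6$-dimensional space of symmetric matrices in $M_{3\times3}(\Fq)$. In this paper a \emph{symmetric rank-distance (SRD) code} is a non-zero $\Fq$-subspace $C$ of $\cS$, and its \emph{minimum distance} $d$ is the least rank of a non-zero matrix in $C$. Two codes $C$ and $C'$ are \emph{equivalent} if $C'=ACB$ for some $A,B\in\GL(3,q)$, and \emph{congruent} if one can take $B=A^\top$.

The rank metric goes back to Delsarte \cite{Delsarte}, and sharp bounds for linear codes of symmetric matrices are due to Schmidt \cite{Schmidt15,Schmidt20}. For $3\times 3$ matrices and $d=2$ the bound is $\dim C\leq4$, and the codes attaining it are called \emph{maximum} (MSRD) codes. The following weaker property was studied in \cite{AL}.

\begin{Definition}
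An SRD code $C$ is \emph{complete}, or a \emph{CSRD code}, if every SRD code properly containing $C$ has a smaller minimum distance.
\end{Definition}

Our aim is a direct proof of the two main theorems of Alnajjarine and Lavrauw \cite{AL}.

\begin{Theorem}\label{mainodd}
For $q$ odd, the CSRD codes in $M_{3\times3}(\Fq)$ with $d=2$ form exactly three equivalence classes, and all of them are MSRD codes.
\end{Theorem}

\begin{Theorem}\label{maineven}
For $q$ even, the CSRD codes in $M_{3\times3}(\Fq)$ with $d=2$ form exactly six equivalence classes. Three consist of MSRD codes, and three consist of codes of dimension $3$.
\end{Theorem}

In \cite{AL}, Theorem \ref{maineven} is stated for $q\geq4$, and the orbits for $q=2$ are found by computer. The proofs there view a code as a subspace of $\PG(5,q)$ missing the Veronese surface. They draw on the classifications of lines \cite{lines}, of solids \cite{solids} and of planes meeting that surface \cite{planes}, and on the incidence numbers in \cite{webs}. We use none of these results. Instead, we put the quadratic forms annihilating a complete code into a normal form, and read off the answer from the roots of a polynomial of degree $2$ or $3$.

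Section \ref{pre} recalls the duality between codes and linear systems of conics. Section \ref{mainsec} contains the proof of both theorems. In Section \ref{comparison} we match our codes with the orbits named in \cite{AL} and indicate which ideas come from earlier work.

\section{Preliminaries}\label{pre}

The material in this section is standard.

\subsection{Linear systems of conics}

Write $\cQ$ for the space of quadratic forms in $x,y,z$ over $\Fq$. A \emph{conic} is a non-zero element of $\cQ$ up to scalars, and its \emph{points} are its zeros in $\PG(2,q)$. Every conic is of one of the following types \cite[Chapter 7]{Hirschfeld}:
\begin{itemize}
\item a non-singular conic, with $q+1$ points;
\item a double line, with $q+1$ points;
\item a pair of distinct lines defined over $\Fq$, with $2q+1$ points;
\item a pair of distinct conjugate lines defined over $\bF_{q^2}$, with one point.
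\end{itemize}
Subspaces of $\cQ$ of vector dimension $2$ and $3$ are called \emph{pencils} and \emph{nets}. The \emph{base} of a subspace is the set of its common zeros in $\PG(2,q)$. Two subspaces are \emph{projectively equivalent} if an invertible linear substitution in $x,y,z$ takes one to the other.

\subsection{Codes and their annihilators}

The spaces $\cQ$ and $\cS$ are dual under the pairing $f\cdot M=\sum_{i\leq j}f_{ij}M_{ij}$, where $f_{ij}$ are the coefficients of $f$. We write $C^\perp\leq\cQ$ for the annihilator of $C\leq\cS$. The matrices of rank $1$ in $\cS$ are the non-zero multiples of the matrices $vv^\top$, $0\neq v\in\Fq^3$, and
\[
f\cdot vv^\top=f(v).
\]
Hence \emph{$C$ has no matrix of rank $1$ if and only if $C^\perp$ has an empty base}. Since the matrices $vv^\top$ span $\cS$, we also have $f\cdot AMA^\top=(f\circ A)\cdot M$. Hence \emph{two codes are congruent if and only if their annihilators are projectively equivalent}.

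A matrix $M\in\cS$ is \emph{alternating} if $e^\top Me=0$ for all $e\in\Fq^3$. For $q$ odd this forces $M=0$, and for $q$ even it says that the diagonal of $M$ is zero. A non-zero alternating $3\times3$ matrix has rank $2$.

\begin{Lemma}\label{secant}
A matrix $M\in\cS$ of rank $2$ can be written as $\alpha uu^\top+\beta vv^\top$, with $\alpha,\beta\in\Fq$ and $u,v\in\Fq^3$, if and only if it is not alternating.
\end{Lemma}

\begin{proof}
In such an expression $\alpha\neq0$ and $u,v$ are independent. Choosing $e$ with $u^\top e=1$ and $v^\top e=0$ gives $e^\top Me=\alpha\neq0$. Conversely, if $e^\top Me=\gamma\neq0$, then the symmetric matrix $M-\gamma^{-1}(Me)(Me)^\top$ kills both $\ker M$ and $e\notin\ker M$, so it has rank at most $1$.
\end{proof}

\section{CSRD codes of minimum distance $2$ in $M_{3\times3}(\Fq)$}\label{mainsec}

We first give a criterion for completeness. It leaves two possible dimensions, which we then treat in turn.

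\begin{Lemma}\label{criterion}
Let $C$ be an SRD code with $d=2$. Then $\dim C\leq4$, and $C$ is complete if and only if
\begin{itemize}
\item[(a)] $\dim C=4$, or
\item[(b)] $\dim C=3$ and every matrix of rank $2$ in $C$ is alternating.
\end{itemize}
In case (b), every conic in $C^\perp$ has exactly $q+1$ points.
\end{Lemma}

\begin{proof}
Every conic has a point and $C^\perp$ has an empty base, so $\dim C^\perp\geq2$. Thus $\dim C\leq4$, and a code attaining this bound is complete. As $C$ has no matrix of rank $1$, there is a map
\[
\varphi:\PG(2,q)\longrightarrow\PG(\cS/C),\qquad \langle v\rangle\longmapsto\langle vv^\top+C\rangle .
\]
The points of $\PG(\cS/C)$ are the codes containing $C$ as a hyperplane, and the image of $\varphi$ consists of those which contain a matrix of rank $1$. So $C$ is complete if and only if $\varphi$ is surjective.

If $\dim C\leq2$, the target has too many points for this to happen. If $\dim C=3$, the target is a plane, so $\varphi$ is surjective if and only if it is injective. Distinct points $\langle u\rangle,\langle v\rangle$ have the same image precisely when $C$ contains a matrix $\alpha uu^\top+\beta vv^\top$ with $\alpha\beta\neq0$, and such a matrix has rank $2$. Lemma \ref{secant} now gives (b). In that case each conic in $C^\perp$ is the preimage of a line under the bijection $\varphi$, so it has $q+1$ points.
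\end{proof}

\subsection{$4$-dimensional SRD codes}

Fix $\varepsilon\in\bF_{q^2}\setminus\Fq$ and put $w=x+\varepsilon y$. For a polynomial $g$ over $\bF_{q^2}$, let $\bar g$ be obtained by raising its coefficients to the power $q$, and put $\Tr(g)=g+\bar g$. Over $\bF_{q^2}$, the linear forms in $x,y$ have the basis $w,\bar w$, and the quadratic forms in $x,y$ have the basis $w^2,w\bar w,\bar w^2$. The forms defined over $\Fq$ are those with $g=\bar g$. They can therefore be written uniquely as
\[
\Tr(bw)\qquad\text{and}\qquad \Tr(cw^2)+\gamma w\bar w\qquad(b,c\in\bF_{q^2},\ \gamma\in\Fq),
\]
respectively. Note also that
\begin{equation}\label{product}
\Tr(\lambda w)\Tr(\mu w)\equiv\Tr(\lambda\mu w^2)\pmod{w\bar w}\qquad(\lambda,\mu\in\bF_{q^2}).
\end{equation}

\begin{Theorem}\label{dim4}
For every $q$, the $4$-dimensional SRD codes with $d=2$ form three congruence classes. These can be indexed by $m\in\{0,1,2\}$ so that a code in class $m$ has $(q-1)(q^2+q+1+mq)$ matrices of rank $2$.
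\end{Theorem}

\begin{proof}
Let $C$ be a $4$-dimensional code without matrices of rank $1$, so that $\cP=C^\perp$ is a pencil with an empty base.

\medskip
(i) \emph{Normal form.} The $q+1$ conics of $\cP$ partition the points of $\PG(2,q)$. Since $q^2+q+1<(q+1)^2$, one of them has fewer than $q+1$ points, and so is a pair of conjugate lines. Choose coordinates in which this conic is $w\bar w$. Its only point is $O=(0,0,1)$. A second generator of $\cP$ does not vanish at $O$, so we may take its coefficient of $z^2$ to be $1$. Subtracting a multiple of $w\bar w$, we find that $\cP$ equals
\[
\cP_p=\langle w\bar w,\ g_p\rangle,\qquad g_p=z^2+z\Tr(bw)+\Tr(cw^2),
\]
for some polynomial $p(T)=T^2+bT+c$ over $\bF_{q^2}$. Conversely, every $\cP_p$ has an empty base. Let $m$ be the number of distinct roots of $p$ in $\bF_{q^2}$. Each of the values $0,1,2$ occurs for some $p$.

\medskip
(ii) \emph{The number $m$ determines the class.} By \eqref{product}, for $\mu\in\bF_{q^2}$ we have
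\begin{equation}\label{shift}
g_p\bigl(x,y,z+\Tr(\mu w)\bigr)\equiv z^2+z\Tr\bigl((b+2\mu)w\bigr)+\Tr\bigl(p(\mu)w^2\bigr)\pmod{w\bar w}.
\end{equation}
So the substitution $z\mapsto z+\Tr(\mu w)$ replaces $p(T)$ by $p(T+\mu)$. For $\lambda\in\bF_{q^2}^*$, the $\Fq$-linear substitution in $x,y$ defined by $w\mapsto\lambda^{-1}w$ replaces $p(T)$ by $\lambda^{-2}p(\lambda T)$. We may therefore move the roots of $p$ by any invertible affine map over $\bF_{q^2}$. These maps act $2$-transitively on $\bF_{q^2}$, which settles $m=1$ and $m=2$. They also act transitively on $\bF_{q^4}\setminus\bF_{q^2}$, because $1,\tau$ is an $\bF_{q^2}$-basis of $\bF_{q^4}$ for every $\tau$ in this set. This settles $m=0$.

\medskip
(iii) \emph{The matrices of rank $2$.} For a line $L$ of $\PG(2,q)$, regarded as a $2$-dimensional subspace of $\Fq^3$, let $\cS_L$ be the space of matrices in $\cS$ whose columns lie in $L$. It has dimension $3$ and is spanned by the matrices $vv^\top$ with $v\in L$, so $\cS_L^\perp$ consists of the forms vanishing on $L$. By duality,
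\[
\dim(C\cap\cS_L)=6-\dim(\cP+\cS_L^\perp)=1+\dim(\cP\cap\cS_L^\perp).
\]
As $\cP$ has an empty base, this dimension is $2$ if $L$ lies in a conic of $\cP$, and $1$ otherwise.

No line through $O$ lies in a conic of $\cP$, since $w\bar w$ is the only conic of $\cP$ through $O$. Every other line has equation $z=\Tr(\mu w)$ for a unique $\mu\in\bF_{q^2}$. Putting $z=0$ in \eqref{shift}, we see that the restrictions of $w\bar w$ and $g_p$ to this line are linearly dependent if and only if $p(\mu)=0$. So exactly $m$ lines lie in a conic of $\cP$. Each matrix of rank $2$ belongs to exactly one $\cS_L$, and hence the number of such matrices in $C$ is
\[
m(q^2-1)+(q^2+q+1-m)(q-1)=(q-1)(q^2+q+1+mq).
\]
In particular $d=2$, and the three values of $m$ give three different classes.
\end{proof}

\subsection{$3$-dimensional SRD codes}

\begin{Theorem}\label{dim3}
For $q$ odd, there is no $3$-dimensional CSRD code with $d=2$. For $q$ even, such codes form three congruence classes, with $q^3-1$, $q^2-1$ and $q-1$ matrices of rank $2$, respectively.
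\end{Theorem}

\begin{proof}
Let $C$ be such a code and put $\cN=C^\perp$. By Lemma \ref{criterion}, $C$ contains an alternating matrix $J$ of rank $2$, so $q$ is even. By the same lemma no conic of $\cN$ has $2q+1$ points, that is,
\begin{equation}\label{nopair}
\cN\text{ contains no product of two independent linear forms over }\Fq.
\end{equation}

(i) \emph{Normal form.} After a congruence, $\ker J$ is spanned by $(0,0,1)^\top$. The only non-zero entries of $J$ are then $J_{12}=J_{21}$, so $\cN$ lies in
\[
\cQ_0=\langle x^2,\ y^2,\ xz,\ yz,\ z^2\rangle .
\]
Since $q$ is even, $\cQ_0$ is preserved by all invertible linear substitutions in $x,y$. Setting $z=0$ defines a linear map $\cN\to\langle x^2,y^2\rangle$, whose kernel lies in $\langle z^2\rangle$ by \eqref{nopair}. As $\dim\cN=3$, the map is surjective and $z^2\in\cN$. Thus for each linear form $\ell(x,y)$ there is a linear form $k(x,y)$ with $\ell^2+kz\in\cN$.

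If $k=0$ for all $\ell$, then $\cN=\langle x^2,y^2,z^2\rangle$ and $C$ is the space $\cA$ of all alternating matrices. Otherwise, take a pair $\ell,k$ with $k\neq0$. These two forms are independent, since $\ell=\lambda k$ would give $k(\lambda^2k+z)\in\cN$, contrary to \eqref{nopair}. Taking $k,\ell$ as the new coordinates $x,y$, we find that $\cN$ equals
\[
\cN_{a,b}=\langle x^2+axz+byz,\ \ y^2+xz,\ \ z^2\rangle
\]
for some $a,b\in\Fq$. The corresponding code $C_{a,b}$ consists of the matrices
\[
M=\begin{bmatrix}as+bt&r&s\\ r&s&t\\ s&t&0\end{bmatrix}\quad(r,s,t\in\Fq),
\qquad\text{and}\qquad \det M=s^3+ast^2+bt^3 .
\]

(ii) \emph{The codes that occur.} Put $h(T)=T^3+aT+b$. If $h$ has a non-zero root $s\in\Fq$, then taking $t=1$ gives a singular matrix which is not alternating. This is excluded by $d=2$ and Lemma \ref{criterion}. If $b=0$, then $h=T(T+\sqrt a)^2$ with $\sqrt a\in\Fq$, so $a=0$. Hence $h=T^3$ or $h$ is irreducible. Irreducible $h$ exist: the function $T^3+T$ vanishes twice on $\Fq$, so it omits some value $b$, and then $T^3+T+b$ has no root in $\Fq$.

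For $h=T^3$ the singular matrices of $C_{a,b}$ are those with $s=0$, and for $h$ irreducible they are those with $s=t=0$. In both cases they are all alternating. By Lemma \ref{criterion}, the codes $\cA$, $C_{0,0}$, and $C_{a,b}$ with $h$ irreducible, are therefore complete with $d=2$. They have $q^3-1$, $q^2-1$ and $q-1$ matrices of rank $2$, respectively.

\medskip
(iii) \emph{All irreducible $h$ give the same class.} Let $W$ be the $2$-dimensional kernel of the trace map $\bF_{q^3}\to\Fq$. For an $\Fq$-basis $(\alpha,\beta)$ of $W$, consider the $\Fq$-space
\[
\cN(\alpha,\beta)=\{f\in\cQ_0:\ f(\alpha,\beta,1)=f(0,0,1)\}.
\]
It meets $\langle xz,yz\rangle$ trivially, so its dimension is at most $3$. Any two bases of $W$ differ by an element of $\GL(2,q)$, and the corresponding substitution in $x,y$ preserves $\cQ_0$. So all the spaces $\cN(\alpha,\beta)$ are projectively equivalent.

Now let $\theta\in\bF_{q^3}$ be a root of an irreducible $h$. As $h$ has no term in $T^2$, the trace of $\theta$ is zero. So is the trace of $\theta^2$, since $q$ is even. Since $\theta\notin\Fq$, the pair $(\theta^2,\theta)$ is a basis of $W$. At $(\theta^2,\theta,1)$ the three generators of $\cN_{a,b}$ take the values $\theta h(\theta)=0$, $0$ and $1$, as they do at $(0,0,1)$. Hence $\cN_{a,b}\subseteq\cN(\theta^2,\theta)$, and equality holds by dimension.
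\end{proof}

\subsection{The number of equivalence classes}

\begin{proof}[Proof of Theorems \ref{mainodd} and \ref{maineven}]
By Lemma \ref{criterion}, the CSRD codes with $d=2$ are the MSRD codes of Theorem \ref{dim4} and the codes of Theorem \ref{dim3}. They form three congruence classes for $q$ odd and six for $q$ even. Congruent codes are equivalent. Codes in different congruence classes differ in dimension or in their number of matrices of rank $2$, so they are not equivalent.
\end{proof}

\section{Comparison with earlier work}\label{comparison}

Comparing rank distributions identifies our codes with the orbits in \cite{AL}, as shown in Table \ref{dictionary}.

\begin{table}[ht]
\centering
\begin{tabular}{lclll}
\toprule
$C^\perp$ & $\dim C$ & Points of rank $2$ in $\PG(C)$ & $q$ odd & $q\geq4$ even\\
\midrule
$\cP_p$, $m=0$ & $4$ & $q^2+q+1$ & $\Omega_{15,2}$ & $\Omega_{14}$\\
$\cP_p$, $m=1$ & $4$ & $q^2+2q+1$ & $\Omega_{8,2}$ & $\Omega_{7}$\\
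$\cP_p$, $m=2$ & $4$ & $q^2+3q+1$ & $\Omega_{14,2}$ & $\Omega_{13}$\\
$\langle x^2,y^2,z^2\rangle$ & $3$ & $q^2+q+1$ & & $\Sigma_{\mathcal N}$\\
$\cN_{0,0}$ & $3$ & $q+1$ & & $\Sigma_{16}$\\
$\cN_{a,b}$, $h$ irreducible & $3$ & $1$ & & $\Sigma_{18}$\\
\bottomrule
\end{tabular}
\caption{The CSRD codes with $d=2$ and their names in \cite{AL}.}\label{dictionary}
\end{table}

The counting argument in Lemma \ref{criterion} is taken from \cite[Theorems 3.2 and 3.3, Lemma 3.14]{AL}, where it shows that certain codes can be extended. We also use it in the other direction. The bijectivity of $\varphi$ proves completeness without a list of solids, and it yields \eqref{nopair}, from which the normal form of the net follows.

Pencils of conics were classified by Dickson \cite{Dickson} for $q$ odd, and by Alnajjarine, Lavrauw and Popiel \cite{solids} for $q$ even, after partial results of Campbell \cite{Campbell}. In \cite{AL} the MSRD codes are selected from the lists of fifteen orbits, one list for each parity of $q$. Theorem \ref{dim4} replaces both lists by the affine classification of quadratic polynomials. The point count with which its proof begins is a special case of one in \cite[Section 2]{solids}.

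The longest step in \cite{AL} is the existence and uniqueness of $\Sigma_{18}$, which uses stabiliser orders and orbit counts from \cite{lines,webs} and the classification in \cite{planes}. Parts (ii) and (iii) of the proof of Theorem \ref{dim3} replace that step. The code $C_{0,0}$ is the representative of $\Sigma_{16}$ given in \cite{AL}. A representative of $\Sigma_{18}$ whose determinant is a binary cubic appears in \cite{doubleline}, where uniqueness is quoted from \cite{AL}. The idea of part (iii), recovering a Frobenius-semilinear map from its fixed vectors over an extension field, is a classical one, familiar from Lang's theorem \cite{Lang}. Finally, for the complete codes $C_{a,b}$ the map $\varphi$ restricts to a quadratic permutation of the affine plane $z=1$; such permutations are studied by other methods in \cite{PLYZ}.

\section{Final Remarks}

The codes were brought into normal form by congruences and separated by their rank distributions. Theorems \ref{mainodd} and \ref{maineven} therefore hold equally for congruence, for equivalence, and for equivalence extended by field automorphisms and transposition.

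The case $d=3$ lies outside these two theorems and is not treated here. It belongs to the theory of $3$-dimensional semifields, and we refer to \cite[Section 3.2]{AL} for the classification and its history.

\begin{thebibliography}{99}

\bibitem{planes} N. Alnajjarine and M. Lavrauw, A classification of planes intersecting the Veronese surface over finite fields of even order, arXiv:2209.08354.

\bibitem{webs} N. Alnajjarine and M. Lavrauw, Webs and squabs of conics over finite fields, arXiv:2405.10710.

\bibitem{AL} N. Alnajjarine and M. Lavrauw, Linear complete symmetric rank-distance codes, arXiv:2503.02586.

\bibitem{doubleline} N. Alnajjarine and M. Lavrauw, Nets of conics containing a double line in $\PG(2,q)$, $q$ even, arXiv:2509.03840.

\bibitem{solids} N. Alnajjarine, M. Lavrauw and T. Popiel, Solids in the space of the Veronese surface in even characteristic, arXiv:2104.11373.

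\bibitem{Campbell} A. D. Campbell, Pencils of conics in the Galois fields of order $2^n$, \emph{Amer. J. Math.} 49 (1927), 401--406.

\bibitem{Delsarte} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{Dickson} L. E. Dickson, On families of quadratic forms in a general field, \emph{Quart. J. Pure Appl. Math.} (1908), 316--333.

\bibitem{Hirschfeld} J. W. P. Hirschfeld, \emph{Projective Geometries over Finite Fields}, second edition, Oxford University Press, 1998.

\bibitem{Lang} S. Lang, Algebraic groups over finite fields, \emph{Amer. J. Math.} 78 (1956), 555--563.

\bibitem{lines} M. Lavrauw and T. Popiel, The symmetric representation of lines in $\PG(\bF^3\otimes\bF^3)$, arXiv:1707.07323.

\bibitem{PLYZ} X. Pang, Y. Li, P. Yuan and Y. Zeng, Determination of some types of permutations over $\bF_q^2$ with low-degree, arXiv:2508.01143.

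\bibitem{Schmidt15} K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} 42 (2015), 635--670.

\bibitem{Schmidt20} K.-U. Schmidt, Quadratic and symmetric bilinear forms over finite fields and their association schemes, \emph{Algebr. Comb.} 3 (2020), 161--189.

\end{thebibliography}

\end{document}
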